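\documentclass[superscriptaddress]{revtex4}
\usepackage{amsmath}
\newcommand{\MW}{M_W}
\newcommand{\MZ}{M_Z}
\newcommand{\MH}{M_H}
\newcommand{\mt}{m_t}
\newcommand{\bW}{\overline{M}_W}
\newcommand{\bZ}{\overline{M}_Z}
\newcommand{\sweff}{\sin^2\theta_{\mathrm{eff}}}
\newcommand{\al}{\alpha}
\newcommand{\als}{\alpha_s}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\Da}{\Delta\alpha}
\newcommand{\ord}[1]{${\cal O}(#1)$}

\begin{document}

\title{Enhanced Three-Loop Corrections and the Indirect Determination\\
of the Higgs Boson Mass in the Standard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The uncertainty from unknown higher orders in the indirect determination
of the Higgs boson mass, $\MH$, is reduced. The \ord{\al^2\als}
correction to the $W$~boson mass, $\MW$, has recently been completed,
while that to the effective leptonic mixing angle, $\sweff$, has not. We
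show that the first fixes all terms of the second that are enhanced by
$\Da$, by $\mt^4$, or by an additional factor $1/\sin^2\theta_W$, and find
$\De\kappa^{(\al^2\als)}=(4.4\pm0.6)\times10^{-4}$. The leading reducible
\ord{\al^3} terms are obtained in the same way. The resulting predictions
are $\MW=80.3581$~GeV and $\sweff=0.231538$. We estimate their intrinsic
uncertainties as 2.4~MeV and $2.3\times10^{-5}$, compared with 4~MeV and
$4.3\times10^{-5}$ in the latest global fit. Present data give
$\MH=116^{+19}_{-17}$~GeV, or $104^{+17}_{-15}$~GeV with the lattice value
of $\Da$, and remain limited by experimental errors. Without any further
loop calculation, the precision on $\MH$ at an FCC-ee benchmark improves
from 5.8\% to 4.2\%, and at GigaZ from 9.9\% to 8.2\%.
\end{abstract}

\maketitle

\section{Introduction}

This paper examines how well $\MH$ can be inferred from electroweak
precision observables (EWPO) in the Standard Model (SM), using only loop
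calculations that already exist. We improve the predictions for the two
most sensitive EWPO, $\MW$ and $\sweff$, reassess their uncertainties, and
compare present and future colliders on the same footing.

We follow Baur et al.~\cite{baur} in calling the errors from missing higher
orders {\em intrinsic} and those from the input parameters
{\em parametric}. Theory errors in the extraction of an EWPO from data are
counted as experimental. Ref.~\cite{baur} estimated intrinsic errors of
7~MeV and $7\times10^{-5}$ and obtained an upper bound on $\MH$ of about
200~GeV. It projected $\de\MH/\MH\approx8\%$ at GigaZ, provided that the
intrinsic errors fall to 3~MeV and $1.7\times10^{-5}$.

The two-loop calculations have since been
completed~\cite{mw,sw,swbos,zpole}. The latest Gfitter
analysis~\cite{gfitter} assigns intrinsic errors of 4~MeV and
$4.3\times10^{-5}$ and finds $\MH=112^{+19}_{-17}$~GeV. Further known
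corrections are the three-loop terms with the maximal number of fermion
loops~\cite{cf1,cf2} and the four-loop QCD terms beyond the $\rho$
parameter~\cite{mm}. In addition, Dubovyk et al.~\cite{dfgu} have completed
the \ord{\al^2\als} correction to $\MW$, which adds about 3~MeV. They leave
the new error estimate to future work, and to our knowledge the
corresponding correction to $\sweff$ has not been calculated. Inserting
their result into $\sweff$ with an unchanged $Z$ form factor gives a shift
of $-6\times10^{-5}$, more than the assigned error. The same mismatch, one
order lower, dominated the theory error in Ref.~\cite{baur}.

We remove most of this mismatch by expanding the product $\MW^2\sweff$ in
the Fermi constant, $G_\mu$. The underlying ideas are not new. The
resummation of $\Da$ and $\De\rho$ goes back to Refs.~\cite{sirlin,chj}.
The smallness of the corrections to this product is the basis of the
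$\overline{\rm MS}$ and effective-angle schemes~\cite{msbar}. Some reducible
three-loop terms were included in Refs.~\cite{sw,weiglein}. What is new
here is the transfer of the three-loop result of Ref.~\cite{dfgu} to
$\sweff$, the evaluation of the reducible terms with complete two-loop
input, and the predictions and correlated errors that follow.

Table~\ref{tab:exp} lists the experimental errors that we use. In
Section~\ref{sec:three} we derive the higher-order corrections. In
Section~\ref{sec:now} we estimate what is still missing and determine $\MH$
from present data. Section~\ref{sec:future} deals with future colliders.
All numerical results are evaluated directly from the formulas below and
from published tables and parametrizations.

\begin{table}[htb]
\caption{Experimental errors, and the response of $\MW$ (in MeV) and
$\sweff$ (in $10^{-5}$) to one unit of each input, from the
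parametrizations of Refs.~\cite{mw,zpole}. The column ``now'' is from
Ref.~\cite{gfitter}, whose two averages of $\sweff$ we have combined. The
GigaZ column is from Ref.~\cite{baur}. The HL-LHC and FCC-ee columns are
our benchmarks, with $\de\MW$ as quoted in Ref.~\cite{dfgu}. The last three
rows give the covariance matrix $V_0$ of experimental and parametric errors
for the pair $(\MW,\sweff)$.}
\label{tab:exp}
\begin{tabular}{|l||c|c|c|c||c|c|}
\hline
 & now & HL-LHC & GigaZ & FCC-ee & $\MW$ & $\sweff$\\
\hline\hline
$\de\MW$ [MeV] & 7.7 & 5 & 7 & 0.24 & & \\
$\de\sweff$ [$10^{-5}$] & 12.7 & 10 & 1.3 & 0.6 & & \\
$\de\mt$ [GeV] & 0.60 & 0.2 & 0.13 & 0.05 & 5.98 & $-2.96$\\
$\de\Da$ [$10^{-4}$] & 1.0 & 0.49 & 0.7 & 0.3 & $-1.81$ & 3.49\\
$\de\MZ$ [MeV] & 2.0 & 2.0 & 2.1 & 0.1 & 1.26 & $-0.72$\\
$\de\als$ [$10^{-3}$] & 0.9 & 0.9 & 1.0 & 0.2 & $-0.67$ & 0.33\\
\hline
$(V_0)_{11}$ & 82.2 & 33.9 & 58.7 & 0.476 & & \\
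$(V_0)_{22}$ & 178.8 & 105.4 & 10.2 & 1.487 & & \\
$(V_0)_{12}$ & $-16.5$ & $-6.0$ & $-7.6$ & $-0.631$ & & \\
\hline
\end{tabular}
\end{table}

\section{Higher-order corrections to $\MW$ and $\sweff$}
\label{sec:three}

Let $\bW^2$ and $\bZ^2$ be the real parts of the complex propagator poles.
The masses quoted by experiments, $\MW$ and $\MZ$, exceed $\bW$ and $\bZ$
by 27.3~MeV and 34.1~MeV. With $c^2=1-s^2=\bW^2/\bZ^2$, the on-shell
corrections $\De r$ and $\De\kappa$ are defined by
\begin{equation}
\bW^2s^2=A^2(1+\De r),\qquad \sweff=s^2(1+\De\kappa),\qquad
A^2=\frac{\pi\al}{\sqrt2G_\mu}=1389.83~{\rm GeV}^2 .
\label{eq:def}
\end{equation}
The shift $\Da$ contains the leptons and the five light quarks. We
introduce
\begin{equation}
x=\frac{\sqrt2G_\mu\bW^2}{4\pi^2},\qquad
s_e^2=\frac{A^2}{(1-\Da)\bW^2},
\end{equation}
and write
\begin{equation}
s_e^2=s^2+\sum_{n\ge1}x^nF_n,\qquad
\sweff=s_e^2\Big(1+\sum_{n\ge1}x^nH_n\Big).
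\label{eq:FH}
\end{equation}
The $n$-loop coefficients $F_n$ and $H_n$ depend on $s^2$, $\mt/\bW$,
$\MH/\bW$ and $\als$. They have three properties:
\begin{itemize}
\item[(a)] they do not contain $\Da$;
\item[(b)] they stay finite for $s^2\to0$;
\item[(c)] $H_n$ has no term of order $(\mt^2/\bW^2)^n$.
\end{itemize}

To derive these, compute $\bW$, $\bZ$, $\MH$, $\mt$, $G_\mu$,
$\al(\MZ)=\al/(1-\Da)$ and $\sweff$ in terms of the $\overline{\rm MS}$
parameters, with $\hat s^2=g'^2/(g^2+g'^2)=1-\hat c^2$. None of these
quantities has a light-fermion mass singularity~\cite{sirlin}. Eliminating
the $\overline{\rm MS}$ parameters therefore produces no $\Da$, which is~(a).

For (b), note that the vertices are polynomials in $g$, $\hat s$ and
$1/\hat c$. At $\hat s=0$ the theory is the $SU(2)$ Higgs model with a
decoupled hypercharge field. The loop coefficients are smooth there to the
orders needed: the only thresholds that cross an external mass as
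$\bZ\to\bW$ involve a gauge boson and a massless fermion pair, and these
open as $(\bZ-\bW)^5$. Hence
\begin{equation}
s^2=\hat s^2+{\cal O}(x),\qquad g^2/16\pi^2=x\,[1+{\cal O}(x)],
\label{eq:hat}
\end{equation}
with coefficients that are finite at $\hat s=0$.

Two quantities vanish at $\hat s=0$ to all orders. One is the electric
charge. The other is the $Z$ coupling $g_R$ of a massless right-handed
lepton, which is then a free particle. Both $\al(\MZ)$ and $g_R$ are even
in $\hat s$, because the Lagrangian is invariant if $\hat s$ and the photon
field change sign together. Since $\sweff={\rm Re}\,[g_R/2(g_R-g_L)]$, it
follows that
\begin{equation}
s_e^2=\hat s^2\,[1+{\cal O}(x)],\qquad \sweff=\hat s^2\,[1+{\cal O}(x)],
\end{equation}
again with finite coefficients. The factor $\hat s^2$ cancels in the ratio
$\sweff/s_e^2$. Inverting Eq.~(\ref{eq:hat}) order by order involves no
division by $s^2$, and (b) follows.

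For (c), let $g\to0$ at fixed $\hat s$, Yukawa coupling, Higgs
self-coupling and $\als$. This limit retains exactly the terms
$(x\,\mt^2/\bW^2)^n$~\cite{barbieri}. In it, $\bW^2=g^2v^2/4$ and
$G_\mu=1/(\sqrt2v^2)$ contain the same charged Goldstone decay constant
$v$, and $e=g\hat s$. The $Z$ is the combination $gW^3-g'B$ that couples to
the neutral Goldstone boson. Thus $s_e^2=\hat s^2=\sweff$, which is (c).

\medskip
We now connect Eq.~(\ref{eq:FH}) with the published expansions in $\al$.
Put $y=1+\De r$, so that $x=y\,\al/4\pi s^2$, and define
\begin{equation}
f_n=\Big(\frac{\al}{4\pi s^2}\Big)^n\frac{F_n}{s^2},\quad
h_n=\Big(\frac{\al}{4\pi s^2}\Big)^nH_n,\quad
f=\sum_nf_ny^n,\quad h=\sum_nh_ny^n .
\end{equation}
Eqs.~(\ref{eq:def}) and (\ref{eq:FH}) then read
\begin{equation}
(1-\Da)\,y\,(1+f)=1,\qquad (1-\Da)\,y\,(1+\De\kappa)=1+h .
\label{eq:master}
\end{equation}
Let $\De r_n$ and $\De\kappa_n$ be the terms of order $\al^n$, including
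their QCD corrections. Expanding Eq.~(\ref{eq:master}) gives
\begin{align}
\De r_1&=\Da-f_1,\qquad
\De r_2=\Da^2-2\Da f_1+2f_1^2-f_2,\label{eq:r2}\\
\De r_3&=\Da^3-3\Da^2f_1+3\Da\,(2f_1^2-f_2)-5f_1^3+5f_1f_2-f_3,
\label{eq:r3}\\
\De\kappa_1&=\Da-\De r_1+h_1,\qquad
\De\kappa_2=-\De r_2+\De r_1^2-\Da\,\De r_1+\Da^2+\Da\,h_1+h_2 .
\label{eq:k2}
\end{align}
We denote the \ord{\als^k} part of a coefficient by a superscript $(k)$.
The \ord{\als} part of Eq.~(\ref{eq:k2}) is
\begin{equation}
\De\kappa^{(\al^2\als)}=-\De r^{(\al^2\als)}
+\big(2\De r^{(\al)}-\Da\big)\De r^{(\al\als)}
+\Da\,h_1^{(1)}+h_2^{(1)} .
\label{eq:main}
\end{equation}

These equations are exact. The only unknown in Eq.~(\ref{eq:main}) is
$h_2^{(1)}$. By (a)--(c) it contains no $\Da$, no $\mt^4$ term, and no
inverse power of $s^2$ beyond those in $(\al/s^2)^2$. Its part with two
fermion loops is calculated in Appendix~\ref{app:chain}. Likewise,
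Eq.~(\ref{eq:r3}) fixes every three-loop term of $\De r$ that contains
$\Da$ or at least two powers of $1/s^2$ beyond $(\al/s^2)^3$.

Below, values of $\De r$, $\De\kappa$, $f$, $h$ and their coefficients are
given in units of $10^{-4}$.

\medskip
{\em The $W$ mass.} Table~\ref{tab:f} shows the known contributions to
$\De r$ and the coefficients that follow from Eq.~(\ref{eq:r2}). In total,
$f_1=249.17$, $f_2=-6.93$ and $f_3=0.44$. The first of
Eqs.~(\ref{eq:master}) is then solved by $f=251.34$ and
\begin{equation}
\De r=366.44 .
\end{equation}
The orders contained in the standard parametrization~\cite{mw} add up to
$296.8+42.2+29.0-0.30=367.70$. Including the results of
Refs.~\cite{cf1,cf2,mm,dfgu} at fixed order gives 365.30. The reducible
terms thus add 1.14, of which 0.58 arises at \ord{\al^3} and most of the
rest at \ord{\al^2\als^2} and \ord{\al^3\als}.

\begin{table}[htb]
\caption{Contributions to $\De r$ at the point of Ref.~\cite{dfgu}:
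$\MW=80.385$~GeV, $\mt=173.2$~GeV, $\MH=125.1$~GeV, $\als=0.118$. We take
$\Da=0.0590$. The sum $42.2$ of the second and third rows is split in the
ratio given in Ref.~\cite{mw}. The leading top-quark terms add up to
$-0.30$~\cite{dfgu}. They consist of $-1.49$ at
\ord{\al^2\als\mt^4}~\cite{dfgu}, $-0.14$ at \ord{\al^3\mt^6}~\cite{mw},
and hence $1.33$ at \ord{\al\als^3\mt^2}. The entry 0.5 corresponds to the
shift of $-0.8$~MeV found in Ref.~\cite{mm}. At \ord{\al^2\als}, $-3.50$ is
the complete term with one fermion loop~\cite{dfgu}. The term with two is
$-1.14=-0.89-0.25$~\cite{dfgu,cf1}.}
\label{tab:f}
\begin{tabular}{|c|c|c|}
\hline
order & $\De r$ & coefficient\\
\hline\hline
$\al$ & 296.8 & $f_1^{(0)}=293.2$\\
$\al\als$ & 35.1 & $f_1^{(1)}=-35.1$\\
$\al\als^2$ & 7.1 & $f_1^{(2)}=-7.1$\\
$\al\als^3$ & $1.33+0.5$ & $f_1^{(3)}=-1.83$\\
$\al^2$ & 29.0 & $f_2^{(0)}=-11.59$\\
$\al^2\als$ & $-3.50-1.14$ & $f_2^{(1)}=4.67$\\
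$\al^3$ & partial &
$f_3=0.14$ (top) ${}+0.30$ (Appendix~\ref{app:chain})\\
\hline
\end{tabular}
\end{table}

Ref.~\cite{mw} gives $\partial\MW/\partial\Da=-18.11$~GeV, and at its order
$\partial\De r/\partial\Da=1+2\De r^{(\al)}=1.059$. A change in $\De r$
therefore moves $\MW$ by $-17.1$~GeV times that change. Our net change of
$-1.26\times10^{-4}$ raises $\MW$ by 2.15~MeV.

As reference inputs we use those of Ref.~\cite{gfitter}:
$\MH=125.13$~GeV, $\mt=172.52$~GeV, $\MZ=91.1879$~GeV, $\als(\MZ)=0.1177$,
and $\Da_{\rm had}^{(5)}=0.02758$, so that $\Da=0.059078$. Here
Eqs.~(6)--(8) of Ref.~\cite{mw} give 80.35594~GeV, and we obtain
\begin{equation}
\MW=80.3581~{\rm GeV}.
\label{eq:mw}
\end{equation}

\medskip
{\em The mixing angle.} Table~\ref{tab:h} shows the extraction of $h_1$ and
$h_2$ from the complete two-loop results. It also provides a test. The
chains of two fermion loops contribute $-4.26$ to $h_2^{(0)}$
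(Appendix~\ref{app:chain}). All other diagrams together contribute only 0.3
for $\MH=100$~GeV and 0.0 for $\MH=200$~GeV, whereas they contribute $-21.4$
to $f_2^{(0)}$. Our method, applied one order lower, thus reproduces the
complete two-loop result for $\sweff$ from $\De r$ to $7\times10^{-6}$.

\begin{table}[htb]
\caption{Determination of $h$ at the point of Ref.~\cite{sw}:
$\MW=80.426$~GeV, $\mt=178$~GeV, $\Da=0.05907$. The values of $\De r$ are
those of Ref.~\cite{mw}, shifted in $\mt$ as described in
Appendix~\ref{app:h}. The two-loop $\De\kappa$ is the sum of the
fermionic~\cite{sw} and bosonic~\cite{swbos,zpole} parts. The last column
includes $h_1^{(1)}=-0.31$, $h_1^{(2)}=-0.28$ and $h_2^{(1)}=-0.20$ from the
appendices, and uses $y=\bW^2s^2/A^2=1.03274$.}
\label{tab:h}
\begin{tabular}{|c||c|c|c|c||c|c||c|}
\hline
$\MH$ [GeV] & $\De r^{(\al)}$ & $\De\kappa^{(\al)}$ & $\De r^{(\al^2)}$ &
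$\De\kappa^{(\al^2)}$ & $h_1^{(0)}$ & $h_2^{(0)}$ & $h$\\
\hline\hline
100 & 267.64 & 438.94 & 30.50 & $-1.36$ & 115.88 & $-3.95$ & 114.64\\
200 & 291.58 & 419.60 & 31.67 & $-2.63$ & 120.48 & $-4.25$ & 119.07\\
\hline
\end{tabular}
\end{table}

At the point of Table~\ref{tab:f}, Eq.~(\ref{eq:main}) gives
\begin{equation}
\De\kappa^{(\al^2\als)}=4.64+0.01-0.02-0.20=4.4\pm0.6 .
\label{eq:kappa}
\end{equation}
The error is our estimate, explained in Section~\ref{sec:now}, of the part
of $h_2^{(1)}$ with one fermion loop. The previously known $\mt^4$
term~\cite{faisst} and two-fermion-loop term~\cite{cf2} account for 2.1.
The remaining 2.3 raises $\sweff$ by $5\times10^{-5}$ at fixed $\MW$. A
direct three-loop vertex calculation can test Eq.~(\ref{eq:kappa}).

At the reference inputs we find $h=115.3\pm0.3$ (Appendix~\ref{app:h}).
With $\bW=80.3308$~GeV from Eq.~(\ref{eq:mw}),
\begin{equation}
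\sweff=\frac{A^2\,(1+h)}{(1-\Da)\,\bW^2}=0.231538 .
\label{eq:sw}
\end{equation}
The parametrization of Ref.~\cite{zpole}, used in Ref.~\cite{gfitter},
gives 0.231505. The older one of Ref.~\cite{sw}, which treats the higher
orders differently, gives 0.231535.

\section{Current intrinsic uncertainties and the value of $\MH$}
\label{sec:now}

An omitted term $\de f=y^n\de f_n$ changes $\De r$ by $-0.99\,\de f$, and
so changes $\MW$ by $16.9~{\rm GeV}\times\de f$. By Eq.~(\ref{eq:sw}),
\begin{equation}
\de\sweff=-0.576\times10^{-5}\,\frac{\de\MW}{\rm MeV}+0.229\,\de h .
\label{eq:prop}
\end{equation}
The first coefficient is 3.5 times smaller than the one obtained at fixed
$\De\kappa$. We treat the missing terms in $f$ and in $h$ as independent,
which makes the errors of $\MW$ and $\sweff$ anticorrelated.

The sizes of the missing terms are listed in Table~\ref{tab:th}. As in all
earlier work, they are estimates and not bounds. For $f$ we use geometric
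progression, as in Refs.~\cite{mw,sw}. For $f_3$, the simple ratio
$(f_2^{(0)})^2/f_1^{(0)}$ is 0.46, but $f_2^{(0)}$ contains a cancellation.
We therefore multiply its non-chain part, $21.4$, by the ratio
$f_3/f_2=0.031$ found for the chains.

For $h$, properties (b) and (c) suggest taking $s^2$ times the term of the
same order in $f$, after removing the leading power of $\mt$ where it is
known. At \ord{\al^2\als} we also remove the chains, which leaves
$4.67-1.49-0.53\approx2.6$. This rule can be checked at \ord{\al\als} and
\ord{\al\als^2}. It gives 0.9 and 0.4, against actual sizes of 0.31 and
0.28. At \ord{\al^2} it overestimates by about an order of magnitude.

\begin{table}[htb]
\caption{Intrinsic uncertainties. The upper part affects both observables
through Eq.~(\ref{eq:prop}), the lower part only $\sweff$. The coefficient
$h_1^{(3)}$ and the chain part of $h_3$ could be extracted from
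Refs.~\cite{mm,cf1}. They are small, and we leave them in the error.}
\label{tab:th}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
order & term & estimate & size & $\MW$ [MeV] & $\sweff$ [$10^{-5}$]\\
\hline\hline
$\al^3$ & $f_3$ & $0.031\times21.4$ & 0.7 & 1.3 & 0.8\\
$\al^2\als^2$ & $f_2^{(2)}$ & $f_2^{(1)}f_1^{(2)}/f_1^{(1)}$ & 0.94 & 1.7 & 1.0\\
$\al\als^4$ & $f_1^{(4)}$ & $(f_1^{(3)})^2/f_1^{(2)}$ & 0.5 & 0.9 & 0.5\\
\multicolumn{4}{|l|}{accuracy of the parametrization of Ref.~\cite{mw}} & 0.5 & 0.3\\
\hline
$\al^2\als$ & $h_2^{(1)}$ & $s^2\times2.6$ & 0.6 & --- & 1.5\\
$\al^2\als^2$ & $h_2^{(2)}$ & $s^2\times0.94$ & 0.21 & --- & 0.5\\
$\al^3$ & $h_3$ & $s^2\times0.7$ & 0.16 & --- & 0.4\\
$\al\als^3$ & $h_1^{(3)}$ & $s^2\times0.5$ & 0.11 & --- & 0.3\\
\multicolumn{3}{|l|}{numerical input for $h$} & 0.3 & --- & 0.7\\
\hline\hline
\multicolumn{4}{|l|}{total} & 2.4 & 2.3\\
\hline
\end{tabular}
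\end{table}

Adding the entries in quadrature, we arrive at
\begin{align}
\MW&=80.3581\pm0.0024_{\rm intr}\pm0.0048_{\rm par}~{\rm GeV},\\
\sweff&=0.231538\pm0.000023_{\rm intr}\pm0.000042_{\rm par}.
\end{align}
In the units of Table~\ref{tab:exp}, the intrinsic covariance matrix is
\begin{equation}
V_{\rm intr}=\begin{pmatrix}5.76&-3.31\\-3.31&5.14\end{pmatrix}.
\label{eq:cov}
\end{equation}
The reduction for $\MW$ is largely due to the calculation of
Ref.~\cite{dfgu}. Eq.~(\ref{eq:main}) is what carries it over to $\sweff$.
With the additional safety factor $\sqrt2$ that Ref.~\cite{sw} applied to
$\sweff$, our errors would be 3.4~MeV and $3.2\times10^{-5}$.

\medskip
To determine $\MH$ we fit the measured values $\MW=80.3625$~GeV and
$\sweff=0.231496$~\cite{gfitter}. The dependence on
$L=\ln(\MH/125.13~{\rm GeV})$ is taken from Refs.~\cite{mw,zpole}. We
neglect the $\MH$ dependence of the new terms, which affects the slopes by
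a few per cent. In the relevant range both predictions are linear in
$u=L+0.14L^2$, with slopes $b=(-57.7,\,46.1)$. If $d$ is the vector of
measurement minus prediction at $L=0$, and $V=V_0+V_{\rm intr}$, then
\begin{equation}
\sigma_u^{-2}=b^TV^{-1}b,\qquad u=\sigma_u^2\,b^TV^{-1}d .
\label{eq:fit}
\end{equation}

With the theory input of Ref.~\cite{gfitter}, $d=(6.6,-0.9)$ and
$V_{\rm intr}={\rm diag}(4.0^2,4.3^2)$. This gives $u=-0.094\pm0.157$, or
$\MH=114^{+19}_{-17}$~GeV. The full global fit gives $112^{+19}_{-17}$~GeV,
so the other EWPO matter little. With our predictions, $d=(4.4,-4.2)$ and
$u=-0.079\pm0.151$, that is,
\begin{equation}
\MH=116^{+19}_{-17}~{\rm GeV},\qquad \MH<148~{\rm GeV\ at\ 95\%\ CL}.
\end{equation}

The lattice result $\Da_{\rm had}^{(5)}=0.027821(49)$~\cite{lattice} is
more precise than the dispersive value and lies $2.2\sigma$ above it. We do
not average the two. The lattice value gives $d=(8.8,-12.6)$ and
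$u=-0.178\pm0.147$, that is,
\begin{equation}
\MH=104^{+17}_{-15}~{\rm GeV},\qquad \MH<133~{\rm GeV\ at\ 95\%\ CL}.
\end{equation}
Both results are compatible with the measured mass. The gain in precision
with present data is small, because experimental errors dominate. The shift
between the two choices of $\Da$ is larger than the intrinsic error.

\section{Future determinations of $\MH$}
\label{sec:future}

In this section we assume no progress in the calculations. We apply
Eq.~(\ref{eq:fit}) at $L=0$, where $\sigma_u=\de\MH/\MH$, to the errors of
Table~\ref{tab:exp}. The results are collected in Table~\ref{tab:mh}.

\begin{itemize}
\item \underline{HL-LHC:}\\
With $\de\MW=5$~MeV, an intrinsic error of 4~MeV would be almost as
important as the measurement. Eq.~(\ref{eq:cov}) improves the precision on
$\MH$ from 11.2\% to 10.3\%. The parametric error from $\MZ$, 2.5~MeV in
$\MW$, is then as large as the intrinsic one.

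\item \underline{GigaZ:}\\
With the fully anticorrelated future errors assumed in Ref.~\cite{baur},
3~MeV and $1.7\times10^{-5}$, Eq.~(\ref{eq:fit}) gives 7.8\%, in agreement
with the 8\% found there. The intrinsic errors of Ref.~\cite{gfitter} allow
only 9.9\%, whereas ours give 8.2\%. The theoretical improvement on which
that projection was conditional has thus essentially been achieved.

\item \underline{FCC-ee:}\\
Here the intrinsic errors dominate. We find 4.2\%, compared with 5.8\% for
the errors of Ref.~\cite{gfitter} taken as independent. If those errors are
given the correlation implied by Eq.~(\ref{eq:prop}), the figure to compare
with is 6.9\%. Inflating our errors by $\sqrt2$ gives 5.8\%.

Without any intrinsic error the benchmark would reach 1.1\%.
Table~\ref{tab:th} shows which calculations are needed to approach this.
Removing its lower part alone gives 4.0\%, while removing its upper part
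alone gives 1.2\%. For the determination of $\MH$, the \ord{\al^3},
\ord{\al^2\als^2} and \ord{\al\als^4} corrections to muon decay are
therefore far more valuable than the three-loop $Z$ vertex.
\end{itemize}

\begin{table}[htb]
\caption{Expected precision $\de\MH/\MH$ in per cent at $\MH=125$~GeV, from
$\MW$ alone, from $\sweff$ alone, and from both. The left block uses the
intrinsic errors of Ref.~\cite{gfitter}, taken as independent. The right
block uses Eq.~(\ref{eq:cov}).}
\label{tab:mh}
\begin{tabular}{|l||r|r|r||r|r|r|}
\hline
 & \multicolumn{3}{c||}{errors of Ref.~\cite{gfitter}}
 & \multicolumn{3}{c|}{this work}\\
 & $\MW$ & $\sweff$ & both & $\MW$ & $\sweff$ & both\\
\hline\hline
now & 17.2 & 30.5 & 15.7 & 16.3 & 29.4 & 15.1\\
now, lattice $\Da$ & 17.0 & 29.7 & 15.3 & 16.0 & 28.7 & 14.7\\
\hline
HL-LHC & 12.2 & 24.1 & 11.2 & 10.9 & 22.8 & 10.3\\
GigaZ & 15.0 & 11.6 & 9.9 & 13.9 & 8.5 & 8.2\\
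FCC-ee & 7.0 & 9.7 & 5.8 & 4.3 & 5.6 & 4.2\\
\hline
intrinsic errors only & 6.9 & 9.3 & 5.6 & 4.2 & 4.9 & 4.0\\
\hline
\end{tabular}
\end{table}

Since $\MH$ is measured directly, these numbers describe how sharply the SM
can be tested through its quantum corrections. A discrepancy well beyond
them would indicate physics outside the SM.

\appendix

\section{Chains of fermion loops}
\label{app:chain}

We keep only chains of fermionic self-energies with their QCD corrections.
We neglect the top-quark contribution to the running of $\al$, which changes
the second-order coefficients below by less than 0.05.

First drop the imaginary parts. The inverse running couplings of
Ref.~\cite{kl} are then linear in the loops. Let $g_W$ be the $SU(2)$
coupling defined by the $W$ self-energy at $\bW^2$, and $g_3$ the one
defined by the neutral self-energies at $\bZ^2$. One has $\sweff=e^2/g_3^2$
and the pole conditions
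\begin{equation}
4\sqrt2G_\mu\bW^2=g_W^2,\qquad
4\sqrt2G_\mu\bZ^2\,(1-\sweff)=g_3^2\,(1-\de),
\end{equation}
where $\de$ is linear in $G_\mu$. Since $g_W^2=16\pi^2x$, the quantity
$\eta=g_W^2/g_3^2-1$ is linear in $x$ as well. It follows that $h=\eta$ and
$(1+\eta)^2s_e^2=s^2+\eta+c^2\de$. The real parts therefore contribute
nothing to $h_2$, and $-2h_1f_1-h_1^2$ to $f_2$.

With $a=\als/\pi$, the normalized imaginary parts from massless fermions are
\begin{gather}
\gamma_W=\frac{3\al}{4s^2}\Big(1+\frac{2a}{3}\Big),\quad
\gamma_3=\frac{5\al}{6s^2}\Big(1+\frac{7a}{10}\Big),\quad
\gamma_e=\frac{20\al}{9}\Big(1+\frac{11a}{20}\Big),\quad
\gamma_{\gamma Z}=\frac sc\,(\gamma_3-\gamma_e),\nonumber\\
\gamma_Z=\frac{\al}{s^2c^2}\Big[\frac78-\frac{5s^2}3+\frac{20s^4}9
+a\Big(\frac58-\frac{7s^2}6+\frac{11s^4}9\Big)\Big].
\end{gather}
At second order they multiply $\bW^2$ by $1-\gamma_W^2$, $\bZ^2$ by
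$1-\gamma_Z^2-\gamma_{\gamma Z}^2$, and $\sweff$ by
${\rm Re}\,[(1+i\gamma_3)/(1+i\gamma_e)]$. Hence
\begin{align}
h_2&=\gamma_e(\gamma_3-\gamma_e)-\gamma_W^2,\\
f_2&=\gamma_W^2+\frac{c^2}{s^2}
\big(\gamma_Z^2+\gamma_{\gamma Z}^2-\gamma_W^2\big)-2h_1f_1-h_1^2 .
\end{align}

At the point of Table~\ref{tab:f}, $s^2=0.22284$ and $a=0.0376$. The
fermionic one-loop terms (Ref.~\cite{cks} and Appendix~\ref{app:h}) are
$f_1=333.3-39.0$ and $h_1=-3.9-0.21$, where the second number in each case
is the \ord{\als} term. We obtain
\begin{equation}
f_2=9.82+0.53,\qquad h_2=-4.24-0.20 .
\end{equation}
At the point of Table~\ref{tab:h}, the leading term of $h_2$ is $-4.26$.

As a check, Eqs.~(\ref{eq:r2}) and (\ref{eq:main}) now give
$\De r^{(\al^2\als)}=-1.13$ and $\De\kappa^{(\al^2\als)}=0.62$ for two
fermion loops. The first agrees with $-1.14$ in Table~\ref{tab:f}. The
diagrammatic calculation~\cite{cf2}, at a slightly different point, gives
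$-1.09$ and $0.59$. Finally, Eq.~(\ref{eq:r3}) gives $\De r_3=0.55-f_3$ for
three fermion loops. The known value $\De r_3=0.25$~\cite{cf1} implies
$f_3=0.30$.

\section{Numerical evaluation of $h$}
\label{app:h}

Let $z=\bZ^2/\mt^2$ and $l=\ln z$. From Ref.~\cite{cks}, the top-bottom
doublet contributes
\begin{align}
f_1^{(0)}={}&\frac{3\al}{16\pi s^4z}\Big\{1
+z\Big[\frac13-\frac{2l}3+s^2\Big(\frac{8l}9-\frac{16}{27}\Big)\Big]
-z^2\Big[\frac25-\frac{103s^2}{90}+s^4\Big]\Big\}-\Da_t,\label{eq:ftb}\\
h_1={}&-\frac{3\al}{16\pi s^2}\Big\{-0.296+0.444\,l+z\,(0.322-0.5s^2)
+a\big[0.051+0.444\,l+z\,(0.891-1.791s^2)\big]\nonumber\\
&\qquad+a^2\big[11.32+0.626\,l-0.426\,l^2+z\,(5.44-10.54s^2)\big]\Big\}
+\Da_t .\label{eq:htb}
\end{align}
Here $\Da_t=-(4\al z/45\pi)(1+5.06a+28.2a^2)$~\cite{ks}, of which only the
leading term enters Eq.~(\ref{eq:ftb}). Each of the nine massless doublets
(counting colors) contributes $(\al/12\pi s^2)\ln c^2$ to $h_1$, and
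$(c^2-s^2)/s^2$ times this to $f_1$. For quarks there is a further factor
$1+a+1.41a^2$. With $a=0.034$ for the top quark and $a=0.0375$ for the light
quarks, these formulas give the values of $h_1^{(1)}$ and $h_1^{(2)}$ quoted
in Table~\ref{tab:h}.

Refs.~\cite{mw} and~\cite{sw} tabulate their results at the same $\MW$
($s^2=0.22205$), but at $\mt=174.3$~GeV and $178$~GeV respectively. For
$\MH=100$ (200)~GeV, Ref.~\cite{mw} has $\De r^{(\al)}=283.41$ (307.35) and
$\De r^{(\al^2)}=29.20$ (30.37). By Eq.~(\ref{eq:ftb}), raising $\mt$ to
178~GeV changes $\De r^{(\al)}$ by $-15.77$.

The two-loop change follows from the parametrization of Ref.~\cite{mw}, in
which $\MW$ rises by 22.35~MeV. This corresponds to a total change in
$\De r$ of $-13.07$. It becomes $-13.15$ at the tabulated $\MW$, since the
top-quark term scales as $s^{-4}$. The QCD terms of Ref.~\cite{cks} account
for $+1.43$, and the $\mt^4$ and $\mt^6$ three-loop terms for $-0.11$.
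Subtracting these and the one-loop change leaves $1.3\pm0.2$ for
$\De r^{(\al^2)}$.

It remains to move $h$ to the reference inputs. At one loop, $\MH$ enters
$h$ only through the $W$ self-energy, as $(\al/4\pi s^2)\,I$ with
\begin{equation}
I=\int_0^1\!dt\,\Big\{\ln\frac{D_1}{D_0}
+\frac12\big[D_1(1-\ln D_1)-D_0(1-\ln D_0)\big]\Big\},
\end{equation}
where $D_0=t+(1-t)\MH^2/\bW^2$ and $D_1=D_0-t(1-t)$. For $\MH=100$, 125.13
and 200~GeV, $I=-0.1312$, $-0.0698$ and $0.0444$. The outer values predict a
change of 4.59 in $h_1^{(0)}$, and Table~\ref{tab:h} has 4.60. Interpolating
$h$ linearly in $I$ gives $114.64+1.55$ at $\MH=125.13$~GeV.

Lowering $\mt$ to 172.52~GeV adds $-0.70$ by Eq.~(\ref{eq:htb}). Lowering
$\MW$ to 80.358~GeV reduces $x$ by 0.17\% and adds $-0.19$. The sum is
$h=115.3$. We assign errors of 0.2 for the shift of $\De r^{(\al^2)}$, 0.2
for the neglected $\MW$ dependence of the $H_n$, and 0.1 for $b$-quark mass
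effects and the interpolation. Together these give $\pm0.3$.

\end{document}
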